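\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\haus{\mathcal H}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\ep{\varepsilon}
\def\loc{\operatorname{loc}}
\def\supp{\operatorname{supp}}

\title[Lusin condition on planes]{On the Lusin condition for restrictions of Sobolev homeomorphisms to planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in W^{1,k}$ be a homeomorphism of a domain in $\rn$. For $k=n-1$ it was proved in \cite{CHM} that $f$ satisfies the Lusin condition $(N)$ on almost every $k$-dimensional plane, and the cases $k=1$ and $k=n$ are classical. We show that there is no other such $k$. For each $2\le k\le n-2$ the condition can fail even if $f^{-1}\in W^{1,n-k}$, whereas it holds as soon as $f^{-1}\in W^{1,q}$ for some $q>n-k$. For these $k$ we also construct a $W^{1,k}_{\loc}$ homeomorphism of $\rn$ which maps every $k$-dimensional plane onto a set of Hausdorff dimension $n$.
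\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\rn=\er^k\times\er^m$ and consider a Sobolev homeomorphism $f\colon\Omega\to f(\Omega)\subset\rn$. For $y\in\er^m$ we write
$$
\Omega_y=\{x\in\er^k:\ (x,y)\in\Omega\},\qquad f_y(x)=f(x,y).
$$
We say that $f$ satisfies the \emph{Lusin condition $(N)$ on almost every $k$-plane} if for a.e.\ $y\in\er^m$
\begin{equation}\label{N}
E\subset\Omega_y,\ |E|=0\quad\Longrightarrow\quad\haus^k(f_y(E))=0.
\end{equation}
This is exactly the condition under which the area of the deformed planes is given by the area formula. In the language of elasticity, it forbids the creation of $k$-dimensional surface from nothing.

If $f\in W^{1,p}$ with $p>k$, then \eqref{N} follows from the Fubini theorem and \cite{MM}. If $p<k$, it fails for the product of Ponomarev's homeomorphism of $\er^k$ \cite{P} with the identity. The problem is thus the critical exponent $p=k$. For $k\ge2$, Cesari \cite{C} constructed a continuous mapping $c\in W^{1,k}(\er^k,\er^k)$ which sends a null set onto a cube (see \cite{MaMa} for general $k$). Injectivity of a single restriction $f_y$ does not prevent such behavior, see \cite{R2} and \cite{HZ}. Injectivity of the whole mapping $f$ is much stronger, and for homeomorphisms it is known that
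\begin{equation}\label{known}
f\in W^{1,k}_{\loc},\ \ k\in\{1,\,n-1,\,n\}\quad\Longrightarrow\quad (N)\text{ on almost every $k$-plane}.
\end{equation}
For $k=1$ this is the absolute continuity on lines, and for $k=n$ it is due to Reshetnyak \cite{R1}. The case $k=n-1$ was established by Cs\"ornyei, Hencl and Mal\'y \cite{CHM}.

When $2\le k\le n/2$, there is enough room to use Cesari's mapping in the shear $(x,y)\mapsto(x,\,y+(c(x),0))$, which is a $W^{1,k}_{\loc}$ homeomorphism violating \eqref{N}. This is not available for $n/2<k\le n-2$, and to our knowledge the problem has remained open in this range, starting with $3$-planes in $\er^5$. Our first result shows that the list in \eqref{known} is complete, even if the inverse is assumed to be quite regular.

\begin{thm}\label{t:example}
Let $k,m\ge2$ and $n=k+m$. There is a homeomorphism $f$ of $\rn$, equal to the identity outside a ball, such that
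$$
f\in W^{1,k}_{\loc}(\rn,\rn),\qquad f^{-1}\in W^{1,m}_{\loc}(\rn,\rn),
$$
and there are compact null sets $Z\subset\er^k$, $Z'\subset\er^m$ with
\begin{equation}\label{meet}
f(Z\times\{y\})\cap(\{u\}\times Z')\ne\emptyset\quad\text{for all }u\in[0,1]^k,\ y\in[0,1]^m.
\end{equation}
In particular, $\haus^k(f_y(Z))\ge1$ for every $y\in[0,1]^m$. Moreover, $f$ is locally bi-Lipschitz outside a compact null set whose image is also a null set.
\end{thm}

Thus $f$ and $f^{-1}$ satisfy the $n$-dimensional condition $(N)$ and $J_f>0$ a.e., yet $f$ fails $(N)$ on $k$-planes and $f^{-1}$ fails it on $m$-planes. The exponent of the inverse cannot be improved.

\begin{thm}\label{t:positive}
Let $k\ge2$, $m\ge1$, $n=k+m$ and let $\Omega\subset\rn$ be a domain. Let $f\in W^{1,k}_{\loc}(\Omega,\rn)$ be a homeomorphism such that $f^{-1}\in W^{1,q}_{\loc}(f(\Omega),\rn)$ for some $q>m$. Then $f$ satisfies $(N)$ on almost every $k$-plane.
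\end{thm}

For $p>k$, a continuous $W^{1,p}$ mapping can increase the dimension of only few planes from a parallel family, see \cite{BMT} and \cite{HH}. For $k=p=n-1$, a homeomorphism preserves the dimension of almost all of them by \eqref{known}. In the intermediate dimensions the distortion at the critical exponent can be the largest possible, and for all planes at once.

\begin{thm}\label{t:dimension}
Let $2\le k\le n-2$. There is a homeomorphism $f\in W^{1,k}_{\loc}(\rn,\rn)$ of $\rn$ such that $f(\Pi)$ has Hausdorff dimension $n$ for every $k$-dimensional affine subspace $\Pi\subset\rn$.
\end{thm}

The three theorems are proved in Section \ref{s:proofs}. Theorem \ref{t:positive} rests on an identity between the $k\times k$ minors of $Df$ and the $m\times m$ minors of $Df^{-1}$. We derive it in Section \ref{s:minors} by the technique of Hencl, Kauranen and Mal\'y \cite{HKM}, who computed $Df^{-1}$ in $\er^3$ from the degree of the mapping $(f_1,f_2,x_3)$. Both examples come from one construction, carried out in Section \ref{s:cantor}, which prescribes $m$ coordinates of $f^{-1}$ on a Cantor set. Its building blocks are prepared in Section \ref{s:moves}. The Cantor set is enclosed in small balls which have tiny preimages. Such a preimage can be carried along a segment at almost no cost when $k<n-1$, and an $m$-dimensional disc can be drawn into it because the disc has zero $k$-capacity. Section \ref{s:pre} collects the known results that we use.

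\section{Preliminaries}\label{s:pre}

The projections of $\rn=\er^k\times\er^m$ onto the two factors are denoted by $\pi'$ and $\pi''$. We write $|E|$ for the Lebesgue measure of a set and $|A|$ for the operator norm of a matrix. Balls are open, and $\lambda B=B(z,\lambda r)$ if $B=B(z,r)$. Balls in $\er^k$ and $\er^m$ are denoted by $B^k$ and $B^m$, and
$$
\Delta_\ell=\{0\}\times\overline{B^m(0,\ell)}.
$$
A homeomorphism of $\rn$ is \emph{supported in} an open set $W$ if it is the identity outside a compact subset of $W$. It then maps $W$ onto itself. The letter $C$ stands for constants depending only on $n$, and any further dependence is indicated by subscripts.

\subsection{Area formula}
For a Sobolev mapping $\phi$ between Euclidean spaces, $J\phi$ is the square root of the sum of the squares of the maximal minors of $D\phi$. The signed Jacobian of $F\colon\Omega\to\rn$ is $J_F$.

Let $G\subset\er^d$ be open, $d\le n$, and let $\phi\in W^{1,1}_{\loc}(G,\rn)$ be continuous. Then there is a Borel null set $N\subset G$ such that
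\begin{equation}\label{area}
\int_EJ\phi\,dx=\int_{\rn}\#\bigl(E\cap\phi^{-1}(z)\bigr)\,d\haus^d(z)\quad\text{for all Borel }E\subset G\setminus N,
\end{equation}
see \cite[3.1.8 and 3.2.5]{Fe}. If $\phi\in W^{1,p}_{\loc}$ with $p>d$, we can take $N=\emptyset$, see \cite{MM}.

\subsection{Coarea formula}
We use the following theorem of Mal\'y, Swanson and Ziemer \cite{MSZ}.

\begin{thm}\label{t:coarea}
Let $G\subset\rn$ be open and let $h\in W^{1,q}_{\loc}(G,\er^m)$ be continuous, where $m\le n$ and $q>m$. Then for every Borel set $E\subset G$
$$
\int_EJh\,dz=\int_{\er^m}\haus^{n-m}\bigl(E\cap h^{-1}(y)\bigr)\,dy.
$$
\end{thm}

\subsection{Topological degree}
We refer to \cite{FG} for the degree $\deg(F,U,\zeta)$ and its stability under uniform convergence. If $U$ is a bounded open set, $F$ is smooth near $\overline U$ and $\eta\in C_c(\rn\setminus F(\partial U))$, then
\begin{equation}\label{smoothdeg}
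\int_U(\eta\circ F)\,J_F=\int_{\rn}\eta(\zeta)\deg(F,U,\zeta)\,d\zeta.
\end{equation}
A homeomorphism $f$ of a domain $\Omega$ has a constant degree $\sigma\in\{1,-1\}$. By the multiplication theorem,
\begin{equation}\label{compose}
\deg(G\circ f,Q,\zeta)=\sigma\deg(G,f(Q),\zeta),\qquad\zeta\notin G(f(\partial Q)),
\end{equation}
for each open cube $Q\subset\subset\Omega$ and each continuous $G\colon f(\Omega)\to\rn$.

\section{From minors to degree}\label{s:minors}

\begin{lemma}\label{l:degree}
Let $F\colon\Omega\to\rn$ be continuous. Suppose that $l$ of its components belong to $W^{1,l}_{\loc}(\Omega)$ and the other $n-l$ are linear. If $U\subset\subset\Omega$ is open and $|F(\partial U)|=0$, then $\deg(F,U,\cdot)$ is integrable and
$$
\int_UJ_F=\int_{\rn}\deg(F,U,\zeta)\,d\zeta.
$$
\end{lemma}

\begin{proof}
The mollifications of $F$ converge uniformly on $\overline U$, and their Jacobians converge to $J_F$ in $L^1(U)$ by the H\"older inequality. Hence \eqref{smoothdeg} holds for $F$. The supremum over $|\eta|\le1$ gives the integrability of the degree. Now let $\eta$ increase to $1$ on $\rn\setminus F(\partial U)$. This yields the formula, because $J_F=0$ a.e.\ on the preimage of the null set $F(\partial U)$ by \eqref{area}.
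\end{proof}

\begin{thm}\label{t:dual}
Let $k\ge2$, $m\ge1$ and let $f\in W^{1,k}_{\loc}(\Omega,\rn)$ be a homeomorphism. Suppose that $h=\pi''\circ f^{-1}$ belongs to $W^{1,m}_{\loc}(f(\Omega),\er^m)$. Then
\begin{equation}\label{dual}
\int_AJf_y(x)\,dx\,dy=\int_{f(A)}Jh\,dz\quad\text{for all Borel sets }A\subset\Omega.
\end{equation}
\end{thm}

\begin{proof}
Passing to subdomains, we may assume that $|Df|^k$ and $|Dh|^m$ are integrable. For $I\subset\{1,\dots,n\}$ with $k$ elements let $\pi_I\colon\rn\to\er^k$ be the corresponding coordinate projection. Set
$$
F_I(x,y)=\bigl(\pi_If(x,y),\,y\bigr),\qquad G_I(z)=\bigl(\pi_Iz,\,h(z)\bigr),
$$
so that $F_I=G_I\circ f$. The Jacobian $J_{F_I}$ is the minor of $Df_y$ with the rows in $I$. Up to the sign, $J_{G_I}$ is the minor of $Dh$ with the columns not in $I$. We consider the finite signed measures
$$
\mu_I(A)=\int_AJ_{F_I},\qquad\nu_I(A)=\sigma\int_{f(A)}J_{G_I}.
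$$

Call a coordinate hyperplane $H$ \emph{good} if $|F_I(H\cap\Omega)|=0$ and $H\cap\Omega$ is a null set for $|\mu_I|+|\nu_I|$, for all $I$. In each direction the second condition excludes only countably many hyperplanes. The first one is obvious for $H=\{y_i=t\}$. Let $H=\{x_i=t\}$. For a.e.\ $t$ and then for a.e.\ $y$, the restriction of $f_y$ to the $(k-1)$-dimensional set $\Omega_y\cap\{x_i=t\}$ belongs to $W^{1,k}_{\loc}$. By \eqref{area} with $N=\emptyset$, its image has $\sigma$-finite measure $\haus^{k-1}$, and so the projection of this image by $\pi_I$ is null in $\er^k$. The Fubini theorem gives $|F_I(H\cap\Omega)|=0$. Hence almost every hyperplane is good, and we can translate the dyadic grid so that all its hyperplanes are good.

Let $Q\subset\subset\Omega$ be an open cube of this grid. The set $G_I(\partial f(Q))=F_I(\partial Q)$ is null. We apply Lemma \ref{l:degree} to $F_I$ with $l=k$ and to $G_I$ with $l=m$. Together with \eqref{compose} this gives
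$$
\mu_I(Q)=\int_{\rn}\deg(F_I,Q,\zeta)\,d\zeta=\sigma\int_{\rn}\deg(G_I,f(Q),\zeta)\,d\zeta=\nu_I(Q).
$$
Up to a subset of the hyperplanes of the grid, every open subset of $\Omega$ is a disjoint union of such cubes. Therefore the vector measures $(\mu_I)_I$ and $(\nu_I)_I$ are equal. Since $f$ is a homeomorphism, their total variations are the two sides of \eqref{dual}.
\end{proof}

\section{Three modifications of a bi-Lipschitz mapping}\label{s:moves}

In this section and the next one we assume that
$$
2\le k\le n-2,\qquad m=n-k,\qquad 1<q\le k.
$$
It is convenient to construct the inverse of the required mapping. Thus $g$ and $\tilde g$ denote bi-Lipschitz homeomorphisms of $\rn$, and $f=g^{-1}$, $\tilde f=\tilde g^{-1}$. We set
$$
\E(g,V)=\int_V|Dg|^q+\int_{g(V)}|Df|^k.
$$
Throughout the section $B=B(z_0,r)$.

\subsection{Shrinking a ball}

\begin{lemma}\label{l:shrink}
Let $g$ be affine on $20B$, let $z_1\in B$ and $\ep>0$. There is a bi-Lipschitz homeomorphism $S$ supported in $20B$ such that $\tilde g=g\circ S$ is affine on $6\overline B$,
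$$
\tilde g(6\overline B)\subset B(g(z_1),\ep)\qquad\text{and}\qquad\E(\tilde g,20B)\le C\,\E(g,20B).
$$
\end{lemma}

\begin{proof}
We may assume that $z_1=0$, so that $6\overline B\subset B(0,7r)$ and $\overline{B(0,14r)}\subset20B$. For small $s>0$ put $S(z)=\rho(|z|)z/|z|$, where $\rho(t)=st$ on $[0,7r]$, $\rho(t)=t$ for $t\ge14r$, and $\rho$ is affine in between. Then $|DS|\le2$, and $|DS^{-1}(z)|\le14r/|z|$ on $B(0,14r)$. As $k<n$, the mean value of $|DS^{-1}|^k$ over $20B$ is at most $C$. The estimate follows, since $Dg$ is constant on $20B$ and $\tilde f=S^{-1}\circ f$.
\end{proof}

\subsection{Drawing in a disc}
Here we use the logarithmic cut-off function which also underlies Cesari's example.

\begin{lemma}\label{l:pull}
Let $g$ be affine on $6\overline B$, let $\ell,\ep>0$ and let $W$ be an open set containing the disc $g(z_0)+\Delta_\ell$. There is a bi-Lipschitz homeomorphism $\Psi$ supported in $W$ such that $\tilde g=\Psi\circ g$ satisfies
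$$
\tilde g=g\ \text{ on }5\overline B,\qquad g(z_0)+\Delta_\ell\subset\tilde g(6B),\qquad\E\bigl(\tilde g,\{\tilde g\ne g\}\bigr)<\ep.
$$
\end{lemma}

\begin{proof}
We may assume that $g(z_0)=0$. Fix $\ell'>\ell$ with $\Delta_{\ell'}\subset W$. Let $A$ be the affine mapping equal to $g$ on $6\overline B$, and consider the norm $\|y\|=|A^{-1}(0,y)-z_0|/r$ on $\er^m$. Then $(0,y)\in g(6B)$ if $\|y\|<6$, and $(0,y)\notin g(5\overline B)$ if $\|y\|>5$.

Choose a smooth function $\beta\ge0$ with compact support in $\{\|y\|>5,\ |y|<\ell'\}$ such that $\beta=1$ on $\{\|y\|\ge11/2,\ |y|\le\ell\}$. Let $\phi_t$ be the flow of the vector field $\beta(y)y$. A backward trajectory which starts in $\{|y|\le\ell\}$ stays there. Its norm does not increase, and it decays exponentially as long as it is at least $11/2$. Hence there is $\tau>0$ such that
$$
\{|y|\le\ell\}\subset\phi_\tau(\{\|y\|<6\}).
$$
For small $s>0$ we define
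$$
\eta(x)=\min\bigl\{1,\ s\log^+(s/|x|)\bigr\},\qquad\Psi(x,y)=\bigl(x,\phi_{\tau\eta(x)}(y)\bigr).
$$
Since $\eta(0)=1$, we have $\Delta_\ell\subset\Psi(g(6B))$. The mapping $\Psi$ is the identity outside $X=\overline{B^k(0,s)}\times\supp\beta$, and $X\subset W\setminus g(5\overline B)$ if $s$ is small. Further,
$$
|D\Psi|+|D\Psi^{-1}|\le C_{\beta,\tau}(1+|\nabla\eta(x)|),\qquad\int_{\er^k}|\nabla\eta|^k\,dx\le Cs^{k-1}.
$$
As $k\ge2$, $q\le k$ and $|X|\to0$, the integrals of $|D\Psi|^q$ and $|D\Psi^{-1}|^k$ over $X$ tend to zero as $s\to0$. This gives the last assertion, because $g$ is a fixed bi-Lipschitz mapping.
\end{proof}

\subsection{Moving a ball along a segment}
The next lemma is the place where we need $k<n-1$. Thin tubes have often been used in examples with exponents up to $n-1$, see e.g.\ the tentacles in \cite{BHM}. The point here is that the estimate \eqref{costf} does not depend on the length of the tube.

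\begin{lemma}\label{l:move}
Let $g$ be affine on $5\overline B$, let $c\in\rn$, $d=|c-g(z_0)|$ and $\ep>0$. Let $W$ be an open set containing $g(5\overline B)$ and the segment $[g(z_0),c]$. There is a bi-Lipschitz homeomorphism $\Psi$ supported in $W$ such that $\tilde g=\Psi\circ g$ is affine on $\overline B$ and
\begin{gather}
\tilde g(\overline B)\subset B(c,\ep),\qquad\E(\tilde g,B)<\ep,\label{tiny}\\
\int_{\{\tilde f\ne f\}}|D\tilde f|^k\le C\,\E(g,5B)+\ep,\label{costf}\\
\int_{\{\tilde g\ne g\}}|D\tilde g|^q\le C\,\E(g,5B)+Cd^qr^{n-q}+\ep.\label{costg}
\end{gather}
\end{lemma}

\begin{proof}
{\sc Step 1: The model mapping.} We write points of $\rn$ as $(w,t)\in\er^{n-1}\times\er$ and put $e=(0,1)$. Let $L\ge0$ and $\mu,s\in(0,1)$. We set
$$
R(t)=s+2\min\{1,(2-|t|)^+\}\in[s,3].
$$
Let $\rho_t$ be the continuous function on $[0,\infty)$ which is affine on $[0,R(t)]$ and on $[R(t),4]$, is the identity on $[4,\infty)$, and satisfies $\rho_t(0)=0$, $\rho_t(R(t))=s$. The mapping
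$$
P(w,t)=\Bigl(\rho_t(|w|)\frac w{|w|},\ t\Bigr)
$$
is a bi-Lipschitz homeomorphism. It is the identity outside the cylinder $Y=\{|w|\le4,\ |t|\le2\}\subset B(0,5)$, and
$$
P(w,t)=\Bigl(\frac{sw}{R(t)},\,t\Bigr)\quad\text{if }|w|\le R(t).
$$
Since $|R'|\le2$ and $4-R\ge1$, differentiation gives $|DP|\le C$, and $|DP^{-1}(w,t)|\le C/|w|$ on $Y$. As $k<n-1$, we obtain
\begin{equation}\label{Pinv}
\int_{B(0,5)}|DP^{-1}|^k\le C\quad\text{independently of }s.
\end{equation}

Put $L'=\max\{2,L+2\mu\}$. Let $\gamma$ be the increasing homeomorphism of $\er$ which is the identity outside $[-2,L']$, is equal to $L+\mu t$ on $[-1,1]$, and is affine on $[-2,-1]$ and on $[1,L']$. Then $|\gamma(t)-t|\le L+1$ and $0<\gamma'\le L+2$. With $\chi(\lambda)=\min\{1,(2-2\lambda)^+\}$ we define
$$
T(w,t)=\bigl(w,\ t+\chi(|w|/s)(\gamma(t)-t)\bigr),\qquad H=T\circ P.
$$
For fixed $w$, the last component of $T$ is a convex combination of $\gamma$ and the identity. Hence $T$ is a homeomorphism, it is the identity outside the tube
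$$
X=\{|w|\le s,\ -2\le t\le L'\},\qquad|X|\le C_\gamma s^{n-1},
$$
and $|DT|+|DT^{-1}|\le C_\gamma/s$. Write $T^{-1}(w,t)=(w,\tau(w,t))$. On $X$ we have $H^{-1}=(R(\tau)w/s,\ \tau)$ and $|w|\le s$, so that $|DH^{-1}|\le C_\gamma/s$ there as well. Since $q\le k<n-1$, it follows that
\begin{equation}\label{tube}
\int_X\bigl(|DT|^q+|DH^{-1}|^k\bigr)\to0\quad\text{as }s\to0\text{ with }\mu\text{ fixed}.
\end{equation}
Outside $X$ we have $H^{-1}=P^{-1}$, and outside $B(0,5)$ we have $H=T$.

Next, $H=P+\theta e$, where $\theta(w,t)=\chi(|w|/R(t))(\gamma(t)-t)$. The function $\theta$ vanishes for $|w|\ge R(t)$ and satisfies $|\nabla\theta|\le C(L+1)/R(t)$. Therefore
\begin{equation}\label{theta}
\int_{B(0,5)}|\nabla\theta|^q\le C(L+1)^q\int_{-5}^5R(t)^{n-1-q}\,dt\le C(L+1)^q.
\end{equation}
Finally, on the closed unit ball we have $R(t)=s+2$ and $|w|\le R(t)/2$, whence
\begin{equation}\label{core}
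H(w,t)=\Bigl(\frac{sw}{s+2},\ L+\mu t\Bigr)\in X\qquad\text{on }\overline{B(0,1)}.
\end{equation}

{\sc Step 2: Transfer to $g$.} Let $A$ be the affine mapping equal to $g$ on $5\overline B$. Choose $L\ge0$ and a similarity $\Lambda$ of $B(0,1)$ onto $B$ such that $\Phi=A\circ\Lambda$ satisfies $\Phi(Le)=c$. Then $L\,|D\Phi\,e|=d$ and $|D\Phi|=r|DA|$. We set
$$
\Psi=\Phi\circ H\circ\Phi^{-1},
$$
choosing first $\mu$ and then $s$ small. The open set $\Phi^{-1}(W)$ contains $\overline{B(0,5)}$ and $[0,Le]$. So it contains $X\cup Y$, and $\Psi$ is supported in $W$.

On $5\overline B$ we have $\tilde g=\Phi\circ H\circ\Lambda^{-1}$. By \eqref{core}, $\tilde g$ is affine on $\overline B$, it maps $z_0$ to $c$, and $|D\tilde g|\le(s+\mu)|DA|$ there. Also $\tilde g(B)\subset\Phi(X)$, and by \eqref{tube}
\begin{equation}\label{ftube}
\int_{\Phi(X)}|D\tilde f|^k\to0\quad\text{as }s\to0.
\end{equation}
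This proves \eqref{tiny}.

Outside $\Phi(X)\cup g(5B)$ we have $\tilde f=f$. On $g(5B)\setminus\Phi(X)$ we have $\tilde f=(\Lambda\circ P^{-1}\circ\Lambda^{-1})\circ A^{-1}$, and \eqref{Pinv} gives
$$
\int_{g(5B)\setminus\Phi(X)}|D\tilde f|^k\le C|DA^{-1}|^k\,|g(5B)|\le C\,\E(g,5B).
$$
With \eqref{ftube} we get \eqref{costf}.

From $H=P+\theta e$ and \eqref{theta} we obtain
$$
\int_{5B}|D\tilde g|^q\le Cr^{n-q}\bigl(|D\Phi|^q+(L+1)^q|D\Phi\,e|^q\bigr)\le Cr^n|DA|^q+Cd^qr^{n-q}.
$$
Outside $5B$ we have $\tilde g=\Phi\circ T\circ\Phi^{-1}\circ g$. This differs from $g$ only on $f(\Phi(X))$, and the contribution of that part tends to zero by \eqref{tube}. This proves \eqref{costg}.
\end{proof}

\section{From Cantor sets to homeomorphisms}\label{s:cantor}

For $j=0,1,2,\dots$ let $\B_j$ be a finite nonempty family of balls of radius $r_j$, with $\B_0=\{B_0\}$. We call $(\B_j)_j$ a \emph{Cantor system} if
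\begin{itemize}
\item the balls $20\overline B$, $B\in\B_j$, are pairwise disjoint for each $j$, and
\item for each $B'\in\B_{j+1}$ there is $B\in\B_j$ with $20\overline{B'}\subset B$.
\end{itemize}
In the latter case $B'$ is a \emph{child} of $B$. Clearly $r_j\to0$. We put
$$
K=\bigcap_j\bigcup_{B\in\B_j}\overline B,
$$
and for $z\in K$ we denote by $B_j(z)$ the ball from $\B_j$ which contains $z$.

\begin{prop}\label{p:main}
Let $(\B_j)_j$ be a Cantor system and let $\delta_j>0$, $\sum_j\delta_j<\infty$. Suppose that to each ball $B$ of the system we have assigned a point $y_B\in\er^m$ so that
$$
|y_{B'}-y_B|\le\delta_j\quad\text{whenever $B'$ is a child of }B\in\B_j.
$$
Then there are a homeomorphism $g$ of $\rn$, equal to the identity outside a ball, and points $x_B\in\er^k$ with the following properties.
\begin{enumerate}
\item[(a)] We have $x_{B_0}=0$, $|x_{B'}-x_B|\le\delta_j/4$ whenever $B'$ is a child of $B\in\B_j$, and
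$$
g(z)=\lim_{j\to\infty}\bigl(x_{B_j(z)},\,y_{B_j(z)}\bigr),\qquad z\in K.
$$
\item[(b)] The set $\pi'(g(K))$ is null in $\er^k$, and $g$ is locally bi-Lipschitz on $\rn\setminus K$.
\item[(c)] The inverse $f=g^{-1}$ belongs to $W^{1,k}_{\loc}(\rn,\rn)$.
\item[(d)] If $\sum_{j\ge1}\#\B_j\,\delta_{j-1}^q\,r_j^{n-q}<\infty$, then $g\in W^{1,q}_{\loc}(\rn,\rn)$.
\end{enumerate}
\end{prop}

\begin{proof}
Set
$$
\ell_j=2\sum_{i\ge j}\delta_i,\qquad\ep_j=\min\Bigl\{\frac{\delta_j}4,\ \frac{2^{-j}}{\#\B_j}\Bigr\}.
$$
We construct bi-Lipschitz homeomorphisms $g_j$, with inverses $f_j$, and points $c_B=(x_B,y_B)$ such that for each $B\in\B_j$
\begin{gather}
g_j\text{ is affine on }\overline B,\qquad g_j(\overline B)\subset B(c_B,\ep_j),\qquad\E(g_j,B)\le\ep_j,\label{ind1}\\
g_j(\overline B)+\Delta_{\ell_j}\subset g_j(20B).\label{ind2}
\end{gather}
Condition \eqref{ind2} reserves the room in which all descendants of $B$ will travel.

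Put $x_{B_0}=0$. For $g_0$ we take a compactly supported bi-Lipschitz homeomorphism which maps $20B_0$ onto $B(c_{B_0},2\ell_0)$ and maps $B_0$ by a similarity onto a very small ball centered at $c_{B_0}$. A radial mapping followed by a cut-off translation will do. Now suppose that $g_j$ has been constructed. For $B\in\B_j$ put
$$
O_B=g_j(20B)\cap\bigl(B^k(x_B,\ep_j)\times B^m(y_B,2\ell_j)\bigr).
$$
These open sets are pairwise disjoint, and by \eqref{ind1} and \eqref{ind2}
\begin{equation}\label{room}
g_j(\overline B)+\Delta_{\ell_j}\subset O_B.
\end{equation}
In the next three steps $B'$ runs through $\B_{j+1}$ and $B$ is the ball whose child it is.

{\sc Step 1: Separation.} We choose a point in each $B'$ so that the images of these points under $\pi'\circ g_j$ are distinct, and we apply Lemma \ref{l:shrink} in each $20B'$. We obtain a mapping $g'$ which is affine on every $6\overline{B'}$ and for which the compact sets $\pi'(g'(6\overline{B'}))$ have pairwise disjoint open neighborhoods $V_{B'}$. Moreover, $g'=g_j$ outside the balls $20B'$,
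\begin{equation}\label{step1}
g'(20B')=g_j(20B')\subset g_j(B)\qquad\text{and}\qquad\sum_{B'}\E(g',20B')\le C2^{-j}.
\end{equation}
Let $p_{B'}$ be the image of the center of $B'$ under $g'$. The open sets
$$
W_{B'}=O_B\cap(V_{B'}\times\er^m)
$$
are pairwise disjoint. By \eqref{room}, $W_{B'}$ contains $g'(6\overline{B'})$ and the disc $p_{B'}+\Delta_{\ell_j}$. In Steps 2 and 3 we compose from the left with homeomorphisms supported in $W_{B'}$, so the modifications for different $B'$ do not interfere.

{\sc Step 2: The discs.} We apply Lemma \ref{l:pull} to each $B'$ with $W=W_{B'}$, $\ell=\ell_j$ and $\ep=\ep_{j+1}$. The resulting mapping $g''$ is equal to $g'$ on each $5\overline{B'}$, and
\begin{equation}\label{step2}
p_{B'}+\Delta_{\ell_j}\subset g''(6B')\subset W_{B'}.
\end{equation}

{\sc Step 3: The displacement.} Put $x_{B'}=\pi'(p_{B'})$ and $c_{B'}=(x_{B'},y_{B'})$. Since $p_{B'}\in B(c_B,\ep_j)$, we have $|x_{B'}-x_B|\le\delta_j/4$ and $|c_{B'}-p_{B'}|\le2\delta_j$. As $\ell_j=2\delta_j+\ell_{j+1}$, the disc in \eqref{step2} contains the segment $[p_{B'},c_{B'}]$ and the disc $c_{B'}+\Delta_{\ell_{j+1}}$.

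We apply Lemma \ref{l:move} to each $B'$ with $W=g''(6B')$, $c=c_{B'}$ and some $\ep\le\ep_{j+1}$, and we call the result $g_{j+1}$. Then \eqref{ind1} holds for $B'$ by \eqref{tiny}. The open set $g_{j+1}(6B')=g''(6B')$ does not depend on $\ep$ and contains the compact disc $c_{B'}+\Delta_{\ell_{j+1}}$. Hence \eqref{ind2} holds for $B'$ if $\ep$ is small enough. This completes the induction. From \eqref{step1} and $W_{B'}\subset O_B$ we also see that
\begin{equation}\label{nest}
g_{j+1}(20B')\subset O_B.
\end{equation}

{\sc Step 4: Convergence.} By construction, $g_{j+1}=g_j$ outside the balls $20B$, $B\in\B_j$, and $g_{j+1}(20B)=g_j(20B)$ for each of them. By induction, both statements remain true with any $g_i$, $i>j$, in place of $g_{j+1}$. Together with \eqref{nest} this gives
$$
|f_i-f_j|\le40r_j,\qquad|g_i-g_j|\le6\ell_{j-1}\qquad\text{for }i\ge j\ge1.
$$
Thus $g_j\to g$ and $f_j\to f$ uniformly, and the limits are mutually inverse homeomorphisms. Near each point outside $K$ the sequence $g_j$ is eventually constant, so $g$ is locally bi-Lipschitz there. Part (a) follows from \eqref{ind1}. By \eqref{nest}, the set $\pi'(g(K))$ is covered by $\#\B_j$ closed balls of radius $\ep_j$ for every $j$. This proves (b).

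{\sc Step 5: The energies.} All $g_j$ are equal to the identity outside one ball $U$. We add up \eqref{step1} and the estimates of Lemmas \ref{l:pull} and \ref{l:move}, taking into account that $\E(g'',5B')=\E(g',5B')$ and $d\le2\delta_j$. We obtain
\begin{align*}
\int_U|Df_{j+1}|^k&\le\int_U|Df_j|^k+C2^{-j},\\
\int_U|Dg_{j+1}|^q&\le\int_U|Dg_j|^q+C2^{-j}+C\,\#\B_{j+1}\,\delta_j^q\,r_{j+1}^{n-q}.
\end{align*}
Since $k,q>1$, parts (c) and (d) follow by weak compactness.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The positive result}

\begin{proof}[Proof of Theorem \ref{t:positive}]
Let $A\subset\subset\Omega$ be open and $h=\pi''\circ f^{-1}$. Since $f(A)\cap h^{-1}(y)=f_y(A_y)$, Theorems \ref{t:coarea} and \ref{t:dual} give
\begin{equation}\label{balance}
\int_{\er^m}\haus^k(f_y(A_y))\,dy=\int_{f(A)}Jh\,dz=\int_{\er^m}\int_{A_y}Jf_y\,dx\,dy<\infty.
\end{equation}
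For a.e.\ $y$ we have $f_y\in W^{1,k}_{\loc}(\Omega_y,\rn)$. Let $N_y$ be the exceptional set from \eqref{area}. As $f_y$ is injective,
$$
\haus^k(f_y(A_y))=\int_{A_y}Jf_y\,dx+\haus^k\bigl(f_y(A_y\cap N_y)\bigr).
$$
By \eqref{balance}, the last term vanishes for a.e.\ $y$. Exhausting $\Omega$ by countably many sets $A$, we get $\haus^k(f_y(N_y))=0$ for a.e.\ $y$. For such $y$, condition \eqref{N} follows from \eqref{area}.
\end{proof}

\subsection{The bi-Sobolev example}

\begin{proof}[Proof of Theorem \ref{t:example}]
The statement is symmetric. Indeed, if $F$ is an example for the pair $(m,k)$ and $\iota(x,y)=(y,x)$, then $\iota^{-1}\circ F^{-1}\circ\iota$ is an example for $(k,m)$, with the two null sets interchanged. So we may assume that $m\le k$ and use Proposition \ref{p:main} with $q=m$.

We divide the positive integers into consecutive blocks, the $i$-th of which has $i^2$ elements. Let $j$ be the $t(j)$-th element of the block number $i(j)$, and put $i(0)=0$. Fix an integer $N>40\sqrt k$ and then a large integer $M>2$. The balls of $\B_j$ have radius $r_j=\sqrt k\,M^{-j}$. They are indexed by all pairs $(U,Y)$, where $U\subset[0,1]^k$ is a closed $M$-adic cube of side $M^{-j}$ and $Y\subset[0,1]^m$ is a closed dyadic cube of side $2^{-i(j)}$. The children of $(U,Y)$ are the pairs $(U',Y')$ of the next generation with $U'\subset U$ and $Y'\subset Y$.

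The ball $B$ with index $(U,Y)$ is centered at $(u_B,v_B)$, where $u_B$ is the center of $U$ and $v_B$ is defined inductively, starting with $v_{B_0}=0$. Let $B\in\B_j$. To each child $B'$, with index $(U',Y')$, we assign a label $\lambda\in\{1,\dots,2^mN^k\}$. The label encodes the choice of $Y'$ and the residues modulo $N$ of the $k$ integer coordinates of $U'$ in its grid. We set
$$
v_{B'}=v_B+\lambda NM^{-j-1}(1,0,\dots,0).
$$
The centers of two children are at distance at least $NM^{-j-1}>40r_{j+1}$. This is seen from the second components if their labels differ, and from the first components otherwise. Further, $20\overline{B'}\subset B$ provided that
$$
\tfrac12\sqrt k+\bigl(2^mN^{k+1}+20\sqrt k\bigr)M^{-1}<\sqrt k,
$$
which holds for large $M$. So $(\B_j)_j$ is a Cantor system.

For $B_0$ let $y_{B_0}$ be the center of $[0,1]^m$. Let $j\ge1$, $i=i(j)$, and let $B\in\B_j$ have index $(U,Y)$. If $b$ is the center of $Y$ and $a$ is the center of its dyadic parent, we put
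$$
y_B=a+\frac{t(j)}{i^2}\,(b-a).
$$
Thus we pass from $a$ to $b$ in $i^2$ equal steps, and we can take $\delta_{j-1}=\sqrt m\,2^{-i}i^{-2}$. Then $\sum_j\delta_j=\sqrt m$. Since $\#\B_j=M^{jk}2^{im}$, $n-m=k$ and $m\ge2$, we also have
$$
\sum_{j\ge1}\#\B_j\,\delta_{j-1}^m\,r_j^{n-m}\le C\sum_{i\ge1}i^2\cdot i^{-2m}<\infty.
$$
Proposition \ref{p:main} gives a homeomorphism $g\in W^{1,m}_{\loc}$ with $f=g^{-1}\in W^{1,k}_{\loc}$.

The compact set $Z=\pi'(g(K))$ is null by (b). The compact set $Z'=\pi''(K)$ lies on a line, so it is null in $\er^m$. In particular $|g(K)|=|K|=0$, and $f$ is locally bi-Lipschitz outside $g(K)$. Given $u\in[0,1]^k$ and $y\in[0,1]^m$, choose a nested sequence of indices $(U_j,Y_j)$ with $u\in U_j$ and $y\in Y_j$. The corresponding balls shrink to a point $z\in K$ with $\pi'(z)=u$, and $\pi''(g(z))=y$ by (a). Hence $z$ belongs to both sets in \eqref{meet}. Finally, \eqref{meet} shows that the projection of $f_y(Z)$ to $\er^k$ contains $[0,1]^k$, and so $\haus^k(f_y(Z))\ge1$.
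\end{proof}

\subsection{Images of full dimension}

\begin{proof}[Proof of Theorem \ref{t:dimension}]
{\sc Step 1: Planes close to $\er^k\times\{0\}$.} Let $\xi_1,\dots,\xi_L$ be points of the closed unit ball of $\er^m$ such that each point of that ball is within $1/4$ of one of them. Put $B_0=B(0,1)$ and $r_{j+1}=r_j/(j+j_0)$. If $j_0$ is large, every ball of radius $r_j$ contains $LN_j$ pairwise disjoint closed balls of radius $20r_{j+1}$, where
$$
N_j\ge c\,(j+j_0)^n
$$
and $c\in(0,1)$ does not depend on $j$. In this way we get a Cantor system in which the children of each $B\in\B_j$ are divided into $L$ groups of $N_j$ balls. We set $y_{B_0}=0$, and $y_{B'}=y_B+2^{-j}\xi_l$ for the children in the $l$-th group. Proposition \ref{p:main} with $\delta_j=2^{-j}$ and $q=2$ gives a homeomorphism $g$ with $F=g^{-1}\in W^{1,k}_{\loc}$.

Let $\phi\colon\er^k\to\er^m$ be $1$-Lipschitz with $|\phi(0)|\le1$. We claim that $F$ maps the graph of $\phi$ onto a set of dimension $n$. We select balls $B\in\B_j$ satisfying
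\begin{equation}\label{follow}
|\phi(x_B)-y_B|\le2^{-j},
\end{equation}
beginning with $B_0$. If $B\in\B_j$ has been selected, then $|\phi(x_B)-y_{B'}|\le2^{-j-2}$ for the children $B'$ in some group, and we select all balls of one such group. They satisfy \eqref{follow} with $j+1$, because $|x_{B'}-x_B|\le2^{-j-2}$. Let $K_\phi$ be the set of those $z\in K$ for which all $B_j(z)$ are selected. By (a) and \eqref{follow}, $g(K_\phi)$ is contained in the graph of $\phi$.

Let $\nu$ be the probability measure on $K_\phi$ which gives equal masses to the selected balls of each generation. In generation $j$ this mass is at most $c^{-j}r_j^n$. A Borel set $E$ of diameter $d\in[r_{j+1},r_j)$ meets at most one ball of $\B_j$. Since $d\le r_j\le1/j!$, for each $\alpha<n$ we obtain
$$
\nu(E)\le c^{-j}(j+j_0)^n\,d^n\le c^{-j}(j+j_0)^n(j!)^{\alpha-n}\,d^\alpha\le C_{\alpha,c,j_0}\,d^\alpha.
$$
By the mass distribution principle, $K_\phi$ has Hausdorff dimension $n$. This proves the claim.

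Conjugating by a dilation, we may assume that $F$ is supported in $B(0,1)$. The claim then holds for all $1$-Lipschitz $\phi$ with $|\phi(0)|\le\kappa$, where $\kappa>0$ is fixed.

{\sc Step 2: All planes.} Let $(O_i)_{i\ge1}$ be a dense sequence in the orthogonal group, let $e_1$ be the first basis vector, and put
$$
\Lambda_i(z)=4^iO_i\bigl(e_1+\tfrac12z\bigr).
$$
The balls $\Lambda_i(B(0,1))$ have disjoint closures and tend to infinity. We define $f=\Lambda_i\circ F\circ\Lambda_i^{-1}$ on the $i$-th ball and let $f$ be the identity elsewhere. This is a $W^{1,k}_{\loc}$ homeomorphism of $\rn$.

Let $\Pi=b+O(\er^k\times\{0\})$ with $O$ orthogonal. Along a subsequence with $O_i\to O$, the planes
$$
\Lambda_i^{-1}(\Pi)=2\bigl(4^{-i}O_i^{-1}\Pi-e_1\bigr)
$$
converge to $\er^k\times\{0\}$, because $e_1$ lies in this subspace. So for some $i$ the plane $\Lambda_i^{-1}(\Pi)$ is the graph of a $1$-Lipschitz affine mapping $\phi$ with $|\phi(0)|\le\kappa$. By Step 1, its image under $F$ has dimension $n$, and this dimension is attained inside $B(0,1)$. Hence $f(\Pi)$ has dimension $n$.
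\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} Z. M. Balogh, R. Monti and J. T. Tyson, Frequency of Sobolev and quasiconformal dimension distortion, \textit{J. Math. Pures Appl.} \textbf{99} (2013), 125--149.

\bibitem{BHM} O. Bouchala, S. Hencl and A. Molchanova, Injectivity almost everywhere for weak limits of Sobolev homeomorphisms, \textit{J. Funct. Anal.} \textbf{279} (2020), 108658.

\bibitem{C} L. Cesari, Sulle trasformazioni continue, \textit{Ann. Mat. Pura Appl.} \textbf{21} (1942), 157--188.

\bibitem{CHM} M. Cs\"ornyei, S. Hencl and J. Mal\'y, Homeomorphisms in the Sobolev space $W^{1,n-1}$, \textit{J. Reine Angew. Math.} \textbf{644} (2010), 221--235.

\bibitem{Fe} H. Federer, \textit{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{FG} I. Fonseca and W. Gangbo, \textit{Degree Theory in Analysis and Applications}, Clarendon Press, Oxford, 1995.

\bibitem{HZ} P. Haj\l asz and X. Zhou, Sobolev embedding of a sphere containing an arbitrary Cantor set in the image, \textit{Geom. Dedicata} \textbf{184} (2016), 159--173.

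\bibitem{HH} S. Hencl and P. Honz\'\i k, Dimension of images of subspaces under Sobolev mappings, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{29} (2012), 401--411.

\bibitem{HKM} S. Hencl, A. Kauranen and J. Mal\'y, On distributional adjugate and derivative of the inverse, arXiv preprint (2019).

\bibitem{MaMa} J. Mal\'y and O. Martio, Lusin's condition $(N)$ and mappings of the class $W^{1,n}$, \textit{J. Reine Angew. Math.} \textbf{458} (1995), 19--36.

\bibitem{MSZ} J. Mal\'y, D. Swanson and W. P. Ziemer, The co-area formula for Sobolev mappings, \textit{Trans. Amer. Math. Soc.} \textbf{355} (2003), 477--492.

\bibitem{MM} M. Marcus and V. J. Mizel, Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems, \textit{Bull. Amer. Math. Soc.} \textbf{79} (1973), 790--795.

\bibitem{P} S. P. Ponomarev, An example of an $ACTL^p$ homeomorphism that is not absolutely continuous in the sense of Banach, \textit{Dokl. Akad. Nauk SSSR} \textbf{201} (1971), 1053--1054.

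\bibitem{R1} Yu. G. Reshetnyak, Some geometrical properties of functions and mappings with generalized derivatives, \textit{Sibirsk. Mat. Zh.} \textbf{7} (1966), 886--919.

\bibitem{R2} Yu. G. Reshetnyak, The $N$ condition for spatial mappings of the class $W^1_{n,\loc}$, \textit{Sibirsk. Mat. Zh.} \textbf{28} (1987), no.~5, 149--153.

\end{thebibliography}

\end{document}
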